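\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\mathfrak e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\SFE}{\mathrm{SFE}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

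\title{A short proof of the rigidity of sloped height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adhikari, Gheissari and Peled recently proved that an integer-valued height function with convex interactions has a unique minimal ergodic state of a given slope, and that this state is localized, provided that two coordinate directions have zero slope and even, low-temperature interactions. We give a short proof of their theorem in its full generality, together with their description of the extremal components and the exponential decay of correlations.

The main observation is that at low temperature the weight of a single edge, viewed as a convolution operator, is close to the identity. The Peierls estimate then follows by comparing the norms of two transfer operators, whatever the interactions in the other directions. No chessboard estimate, Peierls map or sloped boundary condition is needed, and all constants are explicit.
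\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of a theorem of Adhikari, Gheissari and Peled~\cite{AGP} on the existence and uniqueness of sloped states for integer-valued height functions.

The model is specified by a dimension $d\ge2$ and interactions $\V=(V_i)_{1\le i\le d}$, where $V_i:\Z\to\R\cup\{\infty\}$, such that
\begin{equation}\label{eq:convex}\tag{Convexity}
\text{each $V_i$ is convex, is not identically $\infty$, and tends to $\infty$ at $\pm\infty$.}
\end{equation}
For $\phi:\Z^d\to\Z$ and an edge $e=(v,v+\e_i)$, where $\e_i$ is the $i$th basis vector, put $\nabla_e\phi=\phi_{v+\e_i}-\phi_v$ and $V_e=V_i$. The formal Hamiltonian is $H(\phi)=\sum_eV_e(\nabla_e\phi)$. The set $\mathfrak S\subset\R^d$ of \emph{admissible slopes} is the product of the convex hulls of the sets $\{V_i<\infty\}$, and $\mathfrak S^\circ$ is its interior.

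A slope $\s$ is \emph{localized} if some Gibbs measure has an ergodic gradient measure of slope $\s$. Sheffield~\cite[Section 10.2.2]{She} conjectured that there are no delocalized slopes when $d\ge3$. This was confirmed in~\cite{AGP} when $\beta_0=\beta_0(d)$ is large and, after a permutation of the coordinates,
\begin{equation}\label{eq:two}\tag{2-coord}
\s_j=0,\qquad V_j\text{ is even},\qquad V_j(1)-V_j(0)\ge\beta_0\qquad\text{for }j=1,2.
\end{equation}
We call these two directions \emph{horizontal}. In the other directions the interactions may be weak, asymmetric or have hard constraints.

\subsection{Main results}

We prove Theorems 1.1, 1.3 and 1.4 of~\cite{AGP}, keeping their numbering. A translation-invariant gradient measure is \emph{minimal} if it has the least specific free energy among those of its slope; see Section~\ref{sec:background} for the definitions.

\begin{thm}[Existence and uniqueness]\label{thm:main}
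Let $d\ge2$ and $\beta_0=30+\log d$. Suppose that $\V$ and $\s\in\mathfrak S^\circ$ satisfy \eqref{eq:convex} and \eqref{eq:two}. Then exactly one ergodic, minimal gradient Gibbs measure has slope $\s$. It is the gradient of a Gibbs measure, so $\s$ is localized.
\end{thm}

The structure of this state is described one horizontal plane at a time.

\begin{defn}\label{def:dominant}
The \emph{layer} of $v\in\Z^d$ is $\cL_v=v+\Z\e_1+\Z\e_2$. An integer $k$ is the \emph{dominant height} of $\phi$ on $\cL_v$ if $\{w\in\cL_v:\phi_w=k\}$ has an infinite component whose complement in $\cL_v$ has only finite components. We then write $h(v)=k$.
\end{defn}

\begin{thm}[Dominant heights and extremal decomposition]\label{thm:structure}
In the setting of Theorem~\ref{thm:main}, let $\mu$ be a Gibbs measure whose gradient measure is ergodic, minimal and of slope $\s$.
\begin{enumerate}
\item Almost surely, every layer has a dominant height.
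\item There is a random variable $\alpha$ such that, almost surely,
\begin{equation}\label{eq:profile}
h(v)=h(0)+\lfloor\alpha+\langle\s,v\rangle\rfloor\qquad\text{for all }v\in\Z^d.
\end{equation}
It is uniform on $\{0,\frac1n,\dots,\frac{n-1}n\}$ if the coordinates of $\s$ are rational with least common denominator $n$, and uniform on $[0,1]$ otherwise.
\item The conditional law of $\phi$ given $(h(0),\alpha)$ is almost surely an extremal Gibbs measure.
\end{enumerate}
\end{thm}

\begin{thm}[Exponential decay]\label{thm:decay}
Let $\mu$ be as in Theorem~\ref{thm:structure}.
\begin{enumerate}
\item For all $v\in\Z^d$ and $t>0$, we have $\mu(|\phi_v-h(v)|\ge t)\le2\cdot4^{-t}$.
\item If $f_1,f_2$ take values in $[-1,1]$ and depend only on the heights in finite sets $\Delta_1,\Delta_2$ respectively, then, with $\dist$ the graph distance,
\begin{equation}\label{eq:cov}
\mu\Big[\big|\Cov_\mu(f_1,f_2\mid h(0),\alpha)\big|\Big]\le2\sum_{v\in\Delta_1}4^{-\dist(v,\Delta_2)}.
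\end{equation}
\end{enumerate}
\end{thm}

The result on non-crossing surfaces~\cite[Corollary 1.5]{AGP} is a special case, in which $V_d(k)=k$ for $k\ge0$ and $V_d(k)=\infty$ for $k<0$.

\subsection{Related work}

\subsubsection*{Sloped states}
Sheffield~\cite{She} developed the general theory for convex interactions. Apart from standard facts, we take one result from it, Theorem~\ref{thm:Sheffield} below, on which~\cite{AGP} relies as well. That result holds at all temperatures. It does not say whether a slope is localized, and it leaves open uniqueness at rational slopes.

To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of~\cite{AGP}. It uses reflection positivity in the horizontal directions, following Shlosman and Vignaud~\cite{SV}, on a torus with sloped boundary conditions. The events produced by the chessboard estimate are bounded by a two-stage map that flattens clusters of gradients, and the bound is carried over to all minimal ergodic states using the free energy theorems for pinned boundary conditions in~\cite[Chapter 6]{She}. Section~\ref{sec:steps} replaces all of this. Afterwards we follow the outline of~\cite{AGP}, with shorter arguments: we do without its multiscale density estimates, its limiting procedure for irrational slopes, and its contour bounds for individual extremal components.

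\subsubsection*{Methods}
Our operator comparison is in the spirit of the transfer matrix proof of Gaussian domination by Fr\"ohlich, Simon and Spencer~\cite{FSS}. The positivity behind it is the one that gives reflection positivity through edges. Passing from one finite-volume measure to all translation-invariant states by a comparison at volume order appears in Biskup--Koteck\'y~\cite{BK} and Hadas--Peled~\cite{HP}, and we borrow from~\cite[Lemma 4.12]{AGP} the device of bounding exponential moments of the number of translates of an event. Section~\ref{sec:profile} uses Sheffield's ordering as~\cite{AGP} does, followed by a classical argument on balanced sequences (cf.~\cite{MH}). Section~\ref{sec:unique} uses van den Berg's disagreement percolation~\cite{vdB}, again as in~\cite{AGP}.

\subsection{Proof ideas}

The difficulty is to show that non-zero horizontal gradients obey a Peierls bound. Removing them by changing the heights affects the energy in the sloped directions, so we do not change the heights at all.

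\medskip\noindent\emph{Comparing transfer operators.}
Cut a box into slices orthogonal to $\e_1$. The transfer operator has the form $bKb$. Here $b$ is a multiplication operator containing all interactions within a slice, and $K$ is a product of commuting operators $I+R$, one for each edge between two slices. The term $I$ stands for zero gradient, and $R$, which is self-adjoint with small norm, for non-zero gradient. Requiring a non-zero gradient replaces $I+R$ by $R$, and
\[
-\eps(I+R)\le R\le\eps(I+R)
\]
for a small $\eps$. Such inequalities survive multiplication by $b$ on both sides, whatever $b$ is. Thus each non-zero gradient costs a factor $\eps$ in operator norm.

\medskip\noindent\emph{Imposing the slope.}
Since $b$ is arbitrary, we may add linear terms to the non-horizontal interactions, and so impose the slope by a Lagrange multiplier. A minimal state of slope $\s$ then has small relative entropy with respect to a measure with free boundary conditions, and inherits its Peierls bound.

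\medskip\noindent\emph{Dominant heights and uniqueness.}
One contour count shows that the excitations of two minimal states do not percolate together, under any coupling. This gives the dominant heights, and with them localization. Sheffield's ordering determines the law of the dominant heights. Two states can therefore be coupled to share them, and the same count shows that the states are equal.

\section{Preliminaries on gradient Gibbs measures}\label{sec:background}

In this section we fix notation and state what we use from the general theory. Adding constants to the interactions, we assume from now on that $\min V_i=0$ for all $i$.

\subsection{Gibbs measures}

A law $\mu$ on $\Z^{\Z^d}$ is a \emph{Gibbs measure} if, for every finite $\Lambda$, the conditional law of $\phi|_\Lambda$ given $\phi|_{\Lambda^c}$ is proportional to $\exp(-\sum_{e\cap\Lambda\ne\emptyset}V_e(\nabla_e\phi))$. A \emph{gradient measure} is a law on height functions modulo additive constants. It is a \emph{gradient Gibbs measure} if the same rule gives its conditional law given $\phi|_{\Lambda^c}$ modulo constants. A Gibbs measure is \emph{extremal} if it is trivial on tail events. Conditioning a Gibbs measure on a tail event, or on a tail-measurable random variable, gives (almost surely) a Gibbs measure~\cite[Chapter 7]{Geo}.

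Let $(\theta_x\phi)_v=\phi_{v+x}$. We write $\cP$ for the set of translation-invariant gradient measures with integrable gradients, and $\slope(\nu)=(\nu[\phi_{\e_i}-\phi_0])_{1\le i\le d}$ for $\nu\in\cP$.

\subsection{Free energy}

For a finite connected $\Lambda$, let $H_\Lambda(\phi)=\sum_{e\subset\Lambda}V_e(\nabla_e\phi)$. The \emph{free measure} $\rho_\Lambda=e^{-H_\Lambda}/Z_\Lambda$ is a law on functions $\Lambda\to\Z$ modulo constants. By \eqref{eq:convex} each $V_i$ grows at least linearly, so
\[
\kappa:=\max_i\log\sum_{k\in\Z}e^{-V_i(k)/2}\in[0,\infty).
\]
Some linear function has zero energy, and a configuration is determined by its gradients on a spanning tree. Hence
\begin{equation}\label{eq:Z}
1\le Z_\Lambda\le e^{\kappa|\Lambda|}.
\end{equation}
With $\Ent$ the Shannon entropy and $D$ the relative entropy, set
\begin{equation}\label{eq:F}
F_\Lambda(\nu):=\nu[H_\Lambda]-\Ent(\nu|_\Lambda)=D(\nu|_\Lambda\,\|\,\rho_\Lambda)-\log Z_\Lambda .
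\end{equation}
The last expression shows that $F_\Lambda$ is convex and lower semicontinuous in $\nu|_\Lambda$. For $\Lambda_L=\{1,\dots,L\}^d$ we abbreviate $\rho_{\Lambda_L},Z_{\Lambda_L}$ to $\rho_L,Z_L$. The \emph{specific free energy} of $\nu\in\cP$ and the \emph{surface tension} are
\[
\SFE(\nu)=\lim_{L\to\infty}L^{-d}F_{\Lambda_L}(\nu)\in[-\kappa,\infty],\qquad
\tau(s)=\inf\{\SFE(\nu):\nu\in\cP,\ \slope(\nu)=s\};
\]
the limit exists by superadditivity~\cite[Section 2.3]{She}. We call $\nu\in\cP$ \emph{minimal} if $\SFE(\nu)=\tau(\slope(\nu))$. As $\SFE$ is convex, so is $\tau$. For $k\in\Z^d$, the point mass at $v\mapsto\langle k,v\rangle$ shows that
\begin{equation}\label{eq:planes}
\tau(k)\le\sum_iV_i(k_i).
\end{equation}
In particular, $\tau$ is finite on $\mathfrak S$.

\subsection{Sheffield's theorem}

Both parts of the next theorem are from~\cite[Chapter 8]{She}. The second is contained in Theorems 8.7.8 and 8.7.9 there, which are restated in~\cite[Theorem 2.1]{AGP}.

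\begin{thm}[Sheffield]\label{thm:Sheffield}
Assume \eqref{eq:convex} and let $\s\in\mathfrak S^\circ$. Let $G$ be the closed subgroup of $\R$ generated by $1,\s_1,\dots,\s_d$.
\begin{enumerate}
\item There exists an ergodic, minimal gradient Gibbs measure of slope $\s$.
\item If such a measure is the gradient of a Gibbs measure, then it is a mixture of the gradients of extremal Gibbs measures $\mu_a$, indexed by a coset of $G$, which are stochastically increasing in $a$ and satisfy
\[
\theta_x\mu_a+k=\mu_{a+\langle\s,x\rangle+k}\qquad\text{for all }x\in\Z^d,\ k\in\Z.
\]
Here $\theta_x\mu_a+k$ is the law of $\theta_x\phi+k$ for $\phi\sim\mu_a$.
\end{enumerate}
\end{thm}

\section{Transfer operators and rarity of horizontal steps}\label{sec:steps}

From now on we work under the assumptions of Theorem~\ref{thm:main}, and put
\[
\eps:=\frac2{e^{\beta_0}-3}.
\]
For a finitely supported function $r$ from edges to $\Z_{\ge0}$, let $|r|=\sum_er(e)$ and
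\[
A_r=\{|\nabla_e\phi|\ge r(e)\text{ for all }e\}.
\]
The aim of this section is the following Peierls bound.

\begin{thm}\label{thm:steps}
Let $\nu$ be minimal of slope $\s$, and let $j\in\{1,2\}$. If $r$ is supported on edges parallel to $\e_j$, then $\nu(A_r)\le\eps^{|r|}$.
\end{thm}

We deduce it from two lemmas on free measures, neither of which involves the slope.

\subsection{The bound for free measures}

\begin{lem}\label{lem:free}
Let $j\in\{1,2\}$ and $L\ge2$. If $r$ is supported on edges of $\Lambda_L$ parallel to $\e_j$, then
\[
\rho_L(A_r)\le(2e^\kappa)^{L^{d-1}}\eps^{|r|}.
\]
\end{lem}

\begin{proof}
Take $j=1$, the other case being the same, and write $\Lambda_L=\{1,\dots,L\}\times Q$. Let $\Xi$ be the set of functions $Q\to\Z$ modulo constants. We work in $\ell^2(\Xi)$. Let $b(\xi)=e^{-H_Q(\xi)/2}$, where $H_Q$ is the energy of the edges within one slice $\{i\}\times Q$. Then $0\le b\le1$, and $\|b\|_2^2\le e^{\kappa|Q|}$ by \eqref{eq:Z}. We also write $b$ for the operator of multiplication by $b$.

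For $q\in Q$ define the unitary operator $(U_qf)(\xi)=f(\xi+\mathbf 1_q)$, and for $k\ge0$ let
\[
R_{q,k}=\sum_{|\ell|\ge k}e^{-V_1(\ell)}U_q^\ell .
\]
These operators commute, and they are self-adjoint because $V_1$ is even. Put $\delta=2/(e^{\beta_0}-1)$, so that $\eps=\delta/(1-\delta)$. Since $V_1(0)=0$ and, by convexity, $V_1(\ell)\ge\beta_0|\ell|$, we have
\[
R_{q,0}=I+R_{q,1},\qquad\|R_{q,k}\|\le\delta e^{-\beta_0(k-1)}\le\delta^k\quad(k\ge1).
\]
Thus $R_{q,0}\ge(1-\delta)I$, and $\|R_{q,k}R_{q,0}^{-1}\|\le\eps^k$ for all $k\ge0$.

For $a:Q\to\Z_{\ge0}$, let $K_a=\prod_qR_{q,a(q)}$ and $T_a=bK_ab$. The operator $K_0$ is positive definite, with $\|K_0\|\le2^{|Q|}$. Setting $S=K_0^{1/2}b$, we have $T_0=S^*S$ and $T_a=S^*(K_aK_0^{-1})S$. Therefore
\begin{equation}\label{eq:key}
\|T_a\|\le\|K_aK_0^{-1}\|\,\|S\|^2\le\eps^{|a|}\|T_0\|.
\end{equation}

A configuration on $\Lambda_L$ modulo constants consists of an element of $\Xi$ for the first slice and an arbitrary integer gradient on each edge parallel to $\e_1$. So, if $r_i$ is the restriction of $r$ to the edges between slices $i$ and $i+1$, then
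\begin{equation}\label{eq:upper}
Z_L\,\rho_L(A_r)=\langle b,T_{r_1}\cdots T_{r_{L-1}}b\rangle\le e^{\kappa|Q|}\eps^{|r|}\|T_0\|^{L-1}.
\end{equation}

It remains to compare $\|T_0\|^{L-1}$ with $Z_L=\langle b,T_0^{L-1}b\rangle$. The diagonal entry of $T_0$ at a slice of zero energy is at least $1$, so $\|T_0\|\ge1$. Also $T_0$ is positive semidefinite, and its entries satisfy $0\le T_0(\xi',\xi)\le2^{|Q|}b(\xi')b(\xi)$. Hence
\[
\|T_0\|^{L-1}\le\|T_0\|^L\le\Tr T_0^L=\sum_{\xi,\xi'}T_0^{L-1}(\xi,\xi')\,T_0(\xi',\xi)\le2^{|Q|}Z_L .
\]
Inserting this in \eqref{eq:upper} proves the lemma.
\end{proof}

\subsection{Relative entropy with respect to free measures}

The next lemma is a standard part of the variational principle (cf.~\cite[Section 2.5]{She}). We include its proof.

\begin{lem}\label{lem:entropy}
For every $\nu\in\cP$,
\[
\limsup_{L\to\infty}L^{-d}D(\nu|_{\Lambda_L}\,\|\,\rho_L)\le\SFE(\nu)-\inf_{\cP}\SFE .
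\]
\end{lem}

\begin{proof}
By \eqref{eq:F}, it suffices to find $\rho\in\cP$ with $\SFE(\rho)\le f:=\liminf_L(-L^{-d}\log Z_L)$. We restrict $L$ to a subsequence attaining this lower limit. Jensen's inequality gives, for each edge $e$ of $\Lambda_L$,
\begin{equation}\label{eq:edge}
\Ent_{\rho_L}(\nabla_e\phi)\le\tfrac12\rho_L[V_e(\nabla_e\phi)]+\kappa .
\end{equation}
Summing over a spanning tree and using $F_{\Lambda_L}(\rho_L)=-\log Z_L\le0$, we get $\rho_L[H_{\Lambda_L}]\le2\kappa L^d$.

Let $\rho_{L,n}$ be the law of the gradient of $\theta_x\phi$ on $\Lambda_n$, where $\phi\sim\rho_L$ and $x$ is uniform subject to $x+\Lambda_n\subset\Lambda_L$. By the energy bound these laws are tight, so along a further subsequence they converge for every $n$. The limits are the marginals of a translation-invariant gradient measure $\rho$. It has finite mean energy by Fatou's lemma, so $\rho\in\cP$.

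Suppose $\Lambda_L$ is partitioned into $m$ connected parts. A configuration is determined by its gradients within the parts and on $m-1$ edges linking them. Subadditivity of entropy, \eqref{eq:edge} and $V_i\ge0$ then give $F_{\Lambda_L}(\rho_L)\ge\sum_{\text{parts }\Delta}F_\Delta(\rho_L)-\kappa m$. Take as parts the cubes $x+\Lambda_n\subset\Lambda_L$ with $x$ in a fixed coset of $n\Z^d$, and $O_n(L^{d-1})$ single vertices, for which $F_\Delta=0$. Averaging over the $n^d$ cosets and using convexity,
\[
-\log Z_L\ge\frac{(L-n+1)^d}{n^d}F_{\Lambda_n}(\rho_{L,n})-\kappa\frac{L^d}{n^d}-O_n(L^{d-1}).
\]
By lower semicontinuity $f\ge n^{-d}(F_{\Lambda_n}(\rho)-\kappa)$, and we let $n\to\infty$.
\end{proof}

\subsection{Passing to minimal measures}

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
The convex function $\tau$ is finite near $\s$, so it has a subgradient $\lambda$ there:
\begin{equation}\label{eq:subgradient}
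\tau(s)-\langle\lambda,s\rangle\ge\tau(\s)-\langle\lambda,\s\rangle\qquad\text{for all }s\in\R^d.
\end{equation}
As $V_1$ and $V_2$ are even, reflecting the lattice shows that $\tau$ is even in each of its first two coordinates. These sign changes fix $\s$, so by averaging over them we may take $\lambda_1=\lambda_2=0$.

By \eqref{eq:planes} and \eqref{eq:subgradient}, each function $V_i(k)-\lambda_ik$ is bounded below. For $\eta>0$, the interactions
\[
W_i(k)=V_i(k)-\lambda_ik+\eta|k|+c_i,
\]
with $c_i$ chosen so that $\min W_i=0$, therefore satisfy \eqref{eq:convex} and \eqref{eq:two}. Both lemmas above thus apply to $\W$. For $\rho\in\cP$ put $M(\rho)=\sum_i\rho[|\phi_{\e_i}-\phi_0|]$. The specific free energy for $\W$ is
\[
\SFE_{\W}(\rho)=\SFE(\rho)-\langle\lambda,\slope(\rho)\rangle+\eta M(\rho)+\sum_ic_i .
\]
Since $\nu$ is minimal, \eqref{eq:subgradient} gives $\SFE_{\W}(\nu)-\inf_{\cP}\SFE_{\W}\le\eta M(\nu)$. By Lemma~\ref{lem:entropy}, the free measures $\rho_L^{\W}$ of $\W$ satisfy
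\begin{equation}\label{eq:close}
D(\nu|_{\Lambda_L}\,\|\,\rho_L^{\W})\le(\eta M(\nu)+o(1))L^d .
\end{equation}

For large $L$, choose $m\ge cL^d$ translates of $r$ with disjoint supports in $\Lambda_L$, where $c>0$ depends only on $r$. Let $N$ count how many of the corresponding translates of $A_r$ occur. An intersection of $k$ of these events is an event $A_{r'}$ with $|r'|=k|r|$. For $t>0$, expanding $(1+t)^N$ as a sum over such intersections and applying Lemma~\ref{lem:free} gives
\[
\rho_L^{\W}\big[(1+t)^N\big]\le e^{O(L^{d-1})}(1+t\eps^{|r|})^m .
\]
The entropy inequality $\nu[X]\le D(\nu\|\rho)+\log\rho[e^X]$, with $X=N\log(1+t)$, and \eqref{eq:close} now yield
\[
m\,\nu(A_r)\log(1+t)\le(\eta M(\nu)+o(1))L^d+m\log(1+t\eps^{|r|}).
\]
Divide by $m\log(1+t)$ and let $L\to\infty$, then $\eta\downarrow0$, then $t\downarrow0$.
\end{proof}

\section{Dominant heights and height function Gibbs measures}\label{sec:dominant}

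In this section we turn Theorem~\ref{thm:steps} into a percolation estimate and deduce localization. Call $v$ \emph{excited} if its component in $\{w\in\cL_v:\phi_w=\phi_v\}$ is finite. The set $\cX(\phi)$ of excited vertices depends only on the gradient of $\phi$.

\begin{lem}\label{lem:perc}
Let $(\phi,\phi')$ be any coupling of two minimal gradient measures of slope $\s$. For $v\in\Z^d$ and an integer $t\ge0$, the probability that a path of $\Z^d$ contained in $\cX(\phi)\cup\cX(\phi')$ joins $v$ to a vertex at distance at least $t$ is at most $4^{-t}$.
\end{lem}

\begin{proof}
A \emph{step} is a horizontal edge with non-zero gradient. A \emph{contour} is a connected component of the edges dual to the steps, in the planar dual of a layer. A set of dual edges \emph{surrounds} a vertex of its layer if it contains a circuit around it. Every excited vertex is surrounded by a contour.

A connected set of $k$ dual edges surrounds at most $k^2/4\le2^k$ vertices, at mutual distances less than $k$. At most $k\,4^{2k}\le32^k$ such sets surround a given vertex: each crosses one of the first $k$ edges to the right of that vertex, and is traced from there by a walk of length $2k$.

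Suppose that the path exists. For each of its vertices choose a contour surrounding it, labelled by the configuration ($\phi$ or $\phi'$) to which it belongs. Erasing loops from this sequence leaves distinct labelled contours $\gamma_1,\dots,\gamma_m$, of sizes $n_i\ge4$, such that $\gamma_1$ surrounds $v$, $\gamma_m$ surrounds the other endpoint, and $\gamma_{i+1}$ surrounds a vertex within distance one of a vertex surrounded by $\gamma_i$. In particular $n:=\sum_in_i>t$.

We count the possible sequences with a given $n$. There are at most $2^n$ choices for $(n_1,\dots,n_m)$. Given $\gamma_i$, there are at most $(2d+1)2^{n_i}\cdot2\cdot32^{n_{i+1}}$ choices for $\gamma_{i+1}$ and its label. As $m\le n/4$, the total is at most $128^n(4d+2)^{n/4}$.

Distinct contours of one configuration are disjoint. So each sequence prescribes at least $n/4$ distinct steps with the same label and direction, and has probability at most $\eps^{n/4}$ by Theorem~\ref{thm:steps}. Our choice of $\beta_0$ gives $(4d+2)\eps\le15e^{-30}<2^{-36}$. The required probability is therefore at most $\sum_{n>t}128^n2^{-9n}\le4^{-t}$.
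\end{proof}

\begin{cor}\label{cor:dominant}
Let $\nu$ be minimal of slope $\s$. Almost surely every layer has a dominant height, and $\phi_v=h(v)$ for all $v\notin\cX(\phi)$. Moreover, $\nu(|\phi_v-h(v)|\ge t)\le2\cdot4^{-t}$ for all $v$ and $t>0$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:steps}, the probability that a self-avoiding path of $n$ edges dual to steps starts at a given dual vertex is at most $4^n\eps^{n/2}$. So all contours are finite. By planar duality, the level sets of $\phi$ in a layer then have at most one infinite component in total. By Lemma~\ref{lem:perc} with $\phi'=\phi$, all components of $\cX(\phi)$ are finite. Hence the non-excited vertices of each layer form one infinite component of a level set, whose complement has only finite components. This proves the first assertion.

For the second we may take $t$ to be a positive integer. The vertices $v,v+\e_1,\dots,v+t\e_1$ are all excited with probability at most $4^{-t}$. If one of them is not, and $|\phi_v-h(v)|\ge t$, then $A_r$ occurs for some $r$ with $|r|=t$ supported on the $t$ edges between them. There are at most $4^t$ such $r$, and $(4\eps)^t\le4^{-t}$.
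\end{proof}

When it exists, $h(v)$ is the only integer whose level set in $\cL_v$ has an infinite component. This description is unaffected by changing finitely many heights, and we use it to regard $h$ as a tail-measurable function of $\phi$. Adding a constant to $\phi$ adds the same constant to $h$.

\begin{cor}\label{cor:lift}
Every minimal gradient Gibbs measure $\nu$ of slope $\s$ is the gradient of a Gibbs measure under which $h(0)=0$.
\end{cor}

\begin{proof}
Sample from $\nu$ and let $\phi$ be the representative with $h(0)=0$. Let $\Lambda$ be finite. Since $h(0)$ can be read from $\phi|_{\Lambda^c}$, this restriction is determined by its class modulo constants, and resampling the heights in $\Lambda$ preserves $h(0)=0$. The Gibbs property of $\nu$ is thus the Gibbs property of the law of $\phi$.
\end{proof}

\section{Identifying the dominant height profile}\label{sec:profile}

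We next find the law of the dominant heights, treating rational and irrational slopes together.

\begin{prop}\label{prop:profile}
Let $\nu$ be an ergodic, minimal gradient Gibbs measure of slope $\s$. Put
\[
g(v)=h(v)-h(0)-\langle\s,v\rangle,\qquad\alpha=\sup_vg(v).
\]
Then \eqref{eq:profile} holds almost surely, and $\alpha$ has the law stated in Theorem~\ref{thm:structure}.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:lift}, part (2) of Theorem~\ref{thm:Sheffield} applies to $\nu$. Almost every $\mu_a$ in the mixture has dominant heights $h$, and these are deterministic since $\mu_a$ is extremal. Fix such an $a$, let $x\in\Z^d$, and put $k=\lfloor\langle\s,x\rangle\rfloor$. By stochastic monotonicity we can couple $\phi\sim\mu_a$ and $\psi\sim\theta_x\mu_a-k$ so that $\phi\le\psi$. In each layer, the infinite components of Definition~\ref{def:dominant} for $\phi$ and $\psi$ intersect, since the complement of either has no infinite component. Thus $h(v)\le h(v+x)-k$ for all $v$, which gives $g(v)-g(v+x)<1$. So, $\nu$-almost surely,
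\begin{equation}\label{eq:balanced}
g(v)-g(w)<1\qquad\text{for all }v,w\in\Z^d.
\end{equation}
In particular $\alpha$ is finite, and $\alpha-1\le g\le\alpha$.

Both $g$ and $\alpha$ take values in the closed group $G$, which is $\frac1n\Z$ in the rational case and $\R$ otherwise. Replacing $\phi$ by $\theta_x\phi$ adds $\langle\s,x\rangle$ to $\alpha$ modulo $1$. The law of $\alpha$ modulo $1$ is therefore invariant under a dense subgroup of $G/\Z$, so it is uniform on $G/\Z$.

We claim that almost surely $g(v)>\alpha-1$ for all $v$. In the rational case the supremum is attained, and the claim follows from \eqref{eq:balanced}. In the irrational case, $g(v)=\alpha-1$ forces $\alpha+\langle\s,v\rangle\in\Z$, which has probability zero. Finally, the inequalities $\alpha-1<g(v)\le\alpha$ are equivalent to \eqref{eq:profile}, and at $v=0$ they give $\alpha\in[0,1)$.
\end{proof}

\section{Uniqueness and exponential decay}\label{sec:unique}

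It remains to show that the dominant heights determine the measure. For two height functions $\phi,\phi'$ and a finite set $\Delta$, let $\cC_\Delta$ be the union of the components of $\{v:\phi_v\ne\phi'_v\}$ that meet $\Delta$. We recall the argument of~\cite{vdB}.

\begin{lem}\label{lem:swap}
Let $\pi,\pi'$ be Gibbs measures such that every $\cC_\Delta$ is finite $\pi\otimes\pi'$-almost surely. Then exchanging $\phi$ and $\phi'$ on $\cC_\Delta$ preserves $\pi\otimes\pi'$, and $\pi=\pi'$.
\end{lem}

\begin{proof}
Fix a finite set $C$ and condition on both configurations outside $C$. Exchanging them on $C$ is an involution of the event $\{\cC_\Delta=C\}$. On this event they agree at every vertex outside $C$ adjacent to $C$, so the exchange preserves the sum of their energies on the edges meeting $C$, and hence the conditional probability. Summing over $C$ gives the first claim. The exchange turns $\phi|_\Delta$ into $\phi'|_\Delta$, so $\pi$ and $\pi'$ have the same marginal on every $\Delta$.
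\end{proof}

\begin{prop}\label{prop:unique}
Let $\mu,\mu'$ be Gibbs measures whose gradient measures are minimal of slope $\s$, and under which $h$ has the same law. Then $\mu=\mu'$. Moreover, $\mu(\,\cdot\mid h)$ is almost surely extremal, and \eqref{eq:cov} holds with conditioning on $h$.
\end{prop}

\begin{proof}
Since $h$ is tail measurable, $\pi_h=\mu(\,\cdot\mid h)$ and $\pi_h'=\mu'(\,\cdot\mid h)$ are almost surely Gibbs measures. Couple $\mu$ and $\mu'$ by sampling $h$ and then $(\phi,\phi')\sim\pi_h\otimes\pi_h'$. By Corollary~\ref{cor:dominant},
\begin{equation}\label{eq:disagree}
\{v:\phi_v\ne\phi_v'\}\subset\cX(\phi)\cup\cX(\phi').
\end{equation}
By Lemma~\ref{lem:perc}, every $\cC_\Delta$ is almost surely finite. So for almost every $h$, Lemma~\ref{lem:swap} applies and gives $\pi_h=\pi_h'$. Hence $\mu=\mu'$.

Fix such an $h$, and let $E$ be a tail event with $\pi_h(E)>0$. Then $\pi_h(\,\cdot\mid E)$ is a Gibbs measure, and $\pi_h(\,\cdot\mid E)\otimes\pi_h$ is absolutely continuous with respect to $\pi_h\otimes\pi_h$. Lemma~\ref{lem:swap} gives $\pi_h(\,\cdot\mid E)=\pi_h$, that is, $\pi_h(E)=1$. Thus $\pi_h$ is extremal.

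Finally,
\[
\Cov_{\pi_h}(f_1,f_2)=\pi_h\otimes\pi_h\big[(f_1(\phi)-f_1(\phi'))f_2(\phi)\big].
\]
The exchange on $\cC_{\Delta_1}$ preserves the event $\{\cC_{\Delta_1}\cap\Delta_2=\emptyset\}$, and on that event it changes the sign of the integrand. So $|\Cov_{\pi_h}(f_1,f_2)|\le2\,\pi_h\otimes\pi_h(\cC_{\Delta_1}\cap\Delta_2\ne\emptyset)$. Average over $h$, and apply \eqref{eq:disagree} and Lemma~\ref{lem:perc} at each $v\in\Delta_1$ with $t=\dist(v,\Delta_2)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An ergodic, minimal gradient Gibbs measure of slope $\s$ exists by Theorem~\ref{thm:Sheffield}(1). By Corollary~\ref{cor:lift}, any such measure is the gradient of a Gibbs measure with $h(0)=0$. Under that Gibbs measure the law of $h$ depends only on $\s$, by Proposition~\ref{prop:profile}. Uniqueness follows from Proposition~\ref{prop:unique}.
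\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:structure} and~\ref{thm:decay}]
The first part of each theorem is Corollary~\ref{cor:dominant}, and Theorem~\ref{thm:structure}(2) is Proposition~\ref{prop:profile}. That proposition also shows that $h$ and $(h(0),\alpha)$ determine each other. The remaining assertions are then Proposition~\ref{prop:unique} with $\mu'=\mu$.
\end{proof}

\begin{rem}
The dimension enters $\beta_0$ only through the factor $2d+1$ in Lemma~\ref{lem:perc}. Corollary~\ref{cor:dominant} needs that lemma only for paths within one layer, where the factor is $5$. So localization, Theorem~\ref{thm:structure}(1)--(2) and Theorem~\ref{thm:decay}(1) hold with $\beta_0=31$ in every dimension.
\end{rem}

\begin{thebibliography}{9}

\bibitem{AGP}
A.~Adhikari, R.~Gheissari and R.~Peled.
On the rigidity of sloped height functions in $d\ge3$ and non-crossing surfaces.
arXiv:2609.01499, 2026.

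\bibitem{vdB}
J.~van den Berg.
A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet.
\emph{Comm. Math. Phys.}, 152:161--166, 1993.

\bibitem{BK}
M.~Biskup and R.~Koteck\'y.
Forbidden gap argument for phase transitions proved by means of chessboard estimates.
\emph{Comm. Math. Phys.}, 264:631--656, 2006.

\bibitem{FSS}
J.~Fr\"ohlich, B.~Simon and T.~Spencer.
Infrared bounds, phase transitions and continuous symmetry breaking.
\emph{Comm. Math. Phys.}, 50:79--95, 1976.

\bibitem{Geo}
H.-O.~Georgii.
\emph{Gibbs Measures and Phase Transitions}.
De Gruyter, second edition, 2011.

\bibitem{HP}
D.~Hadas and R.~Peled.
Columnar order in random packings of $2\times2$ squares on the square lattice.
arXiv:2206.01276, 2022.

\bibitem{MH}
M.~Morse and G.~A.~Hedlund.
Symbolic dynamics II. Sturmian trajectories.
\emph{Amer. J. Math.}, 62:1--42, 1940.

\bibitem{She}
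S.~Sheffield.
Random surfaces.
\emph{Ast\'erisque}, 304, 2005. arXiv:math/0304049.

\bibitem{SV}
S.~Shlosman and Y.~Vignaud.
Dobrushin interfaces via reflection positivity.
\emph{Comm. Math. Phys.}, 276:827--861, 2007.

\end{thebibliography}

\end{document}
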